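\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Sylvester root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set of lines through the origin of a Euclidean space is called a
Sylvester system if the plane spanned by two non-orthogonal members always
contains a third one. Root systems, their restrictions, and many of their
real generalizations have this property. All irreducible Sylvester systems
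of rank at least three are determined, up to finitely many combinatorial
types in total. One obtains regular polygons in rank three, the series
between the types $D$ and $B$, and the edges of an orthocentric simplex with
or without its orthocenter. No integrality, symmetry, or simpliciality is
assumed. It follows that Gr\"unbaum's finiteness conjecture holds for
arrangements without obtuse angles, and that at most finitely many
combinatorial types violate the conjecture of Manecke and Sanyal on
inscribed zonotopes.
\end{abstract}

\maketitle

\section{Introduction}

Simplicial arrangements first appeared in Melchior's solution \cite{Mel} of
Sylvester's problem. He bounded from below the number of lines containing
exactly two points of a finite planar set, and his bound is attained
precisely when the dual arrangement cuts the projective plane into
triangles. Later Deligne \cite{Del} showed that simplicial arrangements have
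aspherical complexified complements. Gr\"unbaum \cite{Gr} conjectured that in
rank three there are only finitely many of them outside three infinite
families. His catalogue is still growing; Silva \cite{Sil} recently found an
example with $51$ lines.

Classifications have been obtained under additional hypotheses. Cuntz and
Heckenberger \cite{CH} determined all finite Weyl groupoids, or equivalently
all crystallographic arrangements. In rank at least three these form the
classical series and $74$ sporadic examples. A finiteness proof without a
computer is given in \cite{Cu}. Supersolvable simplicial arrangements were
treated by Cuntz and M\"ucksch \cite{CMu}, and simplicial arrangements of
lines with a linear number of double points by Panov and Tahar \cite{PT}.

A second group of generalizations of root systems keeps the inner product
and gives up the reflections. It includes the generalized root systems of
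Dimitrov and Fioresi \cite{DF}, which were classified in \cite{CM} with the
help of \cite{CH}. It also includes the real $\vee$-systems \cite{Ves,dBPV},
locus configurations \cite{CFV} and Dunkl systems \cite{CHL}, and the
arrangements admitting an inscribed zonotope \cite{MS}. The definitions are
quite different, but each of them implies the following property.
\begin{itemize}
\item[(S)] \emph{If two non-proportional roots are not orthogonal, then the
plane they span contains a root proportional to neither of them.}
\end{itemize}
We call a finite spanning set of vectors with this property, taken up to
scalars, a Sylvester system. The case in which all angles are $60^\circ$ or
$90^\circ$ is that of the star-closed line systems of Cameron, Goethals,
Seidel, and Shult \cite{CGSS}. We prove that (S) by itself already forces a
classification of the same shape as the one in \cite{CH}.

\begin{theor}\label{main}
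There is a constant $N$ such that every irreducible Sylvester system of rank
$r\ge 3$ with more than $N$ roots belongs to one of the following families.
\begin{enumerate}
\item The systems $P_m$ and $P_m^+$ of rank three which are attached to a
regular $m$-gon in Def.\ \ref{def:polygon}.
\item The systems consisting of all $e_i\pm e_j$, $i\ne j$, and some of the
$e_i$. Here $e_1,\dots,e_r$ is an orthogonal basis, and those $e_i$ which
are not roots have equal length.
\item The systems consisting of the differences $p_i-p_j$ of a set of points
with $p_i-p_j\perp p_k-p_l$ for pairwise different $i,j,k,l$. The points are
the $r+1$ vertices of a simplex, possibly together with one interior point.
\end{enumerate}
Conversely, all members of these families are irreducible Sylvester systems.
\end{theor}

The constant does not depend on the rank, so that there are only finitely
many sporadic combinatorial types altogether. Family (2) and the simplices in
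family (3) give the classical series of \cite{CH}. Family (1) gives the two
irreducible infinite families of Gr\"unbaum. A simplex with an interior point
yields a series which is not simplicial.

\begin{remar}
We do not compute $N$, and we do not list the sporadic systems. They include
the exceptional root systems, $H_3$, $H_4$, and many restrictions of these.
Nor do we prove Gr\"unbaum's conjecture in full. We obtain it, in all ranks,
for those simplicial arrangements which satisfy (S) for some inner product,
see Cor.\ \ref{cor:simp}.
\end{remar}

The proof depends on the rank. In rank three we compare Melchior's inequality
with the polarity of the inner product. This gives a linear bound for the
number of lines with exactly two points, and then the structure theorem of
Green and Tao \cite{GT} applies. The same theorem is the basis of \cite{PT}.
Next we show that large polygons cannot occur inside a system of higher rank.
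Hence the number of roots is bounded in each rank $r\ge4$, and by the growth
rate theorem of Geelen, Kung, and Whittle \cite{GKW} the bound is quadratic
in $r$. In large rank this estimate produces a large root subset of type $A$,
and it forces every root to have at most two coordinates along that subset.
The remaining argument is linear algebra in a Lorentzian space.

Section \ref{sec:basic} contains the definitions and the examples. Systems of
large rank are determined in Section \ref{sec:large}, and systems of bounded
rank are treated in Section \ref{sec:small}. The applications to arrangements
are collected in Section \ref{sec:appl}.

\section{Sylvester systems and arrangements}\label{sec:basic}

\subsection{Root subsets and restrictions}

Let $V$ be a Euclidean space of dimension $r$ with inner product
$(\cdot,\cdot)$. We write $\langle\cdots\rangle$ for the linear span, and a
\emph{plane} is a two-dimensional subspace.

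\begin{defin}
Let $R$ be a finite set of one-dimensional subspaces spanning $V$. A vector
spanning one of them is called a \emph{root}, and we write $\alpha\in R$ for
such a vector. Roots are always counted up to scalars. A \emph{third root}
for two non-proportional roots $\alpha,\beta$ is a root $a\alpha+b\beta$ with
$ab\ne0$. We call $R$ a \emph{Sylvester system of rank $r$} if any two
non-proportional roots are orthogonal or have a third root. It is
\emph{irreducible} if it is not the union of two non-empty subsets which are
orthogonal to each other.
\end{defin}

The associated arrangement is $\{\alpha^\perp\mid\alpha\in R\}$. For any
subspace $U$, the \emph{root subset} $R\cap U$ is a Sylvester system in its
span. In rank two, the irreducible systems are the sets of at least three
lines.

\begin{lemma}\label{lem:span}
Let $R$ be a Sylvester system and $U\ne0$ a subspace of $V$.
\begin{enumerate}
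\item If $R$ is irreducible, then the roots not orthogonal to $U$ span $V$.
\item If $R\cap U$ is irreducible and spans $U$, and if $\gamma\in R$ is not
orthogonal to $U$, then $R\cap(U+\RR\gamma)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the span in question and let $\gamma$ be a root outside $W$.
Then $\gamma\perp U$. Let $\beta$ be a root not orthogonal to $U$. A third
root for $\beta,\gamma$ would not be orthogonal to $U$, which would imply
$\gamma\in W$. Hence $\gamma\perp\beta$. Thus $R\subseteq W\cup W^\perp$, and
$W=V$.

(2) In a decomposition into two orthogonal subsets, the one containing
$R\cap U$ contains $\gamma$ and therefore spans $U+\RR\gamma$.
\end{proof}

For $\alpha\in R$ let $R^\alpha$ be the set of lines spanned by the non-zero
orthogonal projections $\bar\beta\in\alpha^\perp$ of the roots $\beta$. The
next lemma is the analogue of known facts on simplicial arrangements, see
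\cite[Lemma 3.11]{CMu}.

\begin{lemma}\label{lem:res}
Let $R$ be a Sylvester system of rank $r\ge2$ and $\alpha\in R$. Then
$R^\alpha$ is a Sylvester system of rank $r-1$. If $R$ is irreducible, then
so is $R^\alpha$.
\end{lemma}

\begin{proof}
We use the formula
\begin{equation}\label{eq:proj}
(\bar\beta,\bar\gamma)=(\beta,\gamma)
-\frac{(\beta,\alpha)(\gamma,\alpha)}{(\alpha,\alpha)}.
\end{equation}
Assume that $\bar\beta,\bar\gamma$ are linearly independent and have no third
root in $R^\alpha$. Then $\beta',\gamma$ have no third root for any root
$\beta'\in\langle\alpha,\beta\rangle\setminus\RR\alpha$, so that
$\beta'\perp\gamma$. In particular $\beta\perp\gamma$. If
$(\alpha,\beta)\ne0$, then these roots $\beta'$ span
$\langle\alpha,\beta\rangle$, and hence $\gamma\perp\alpha$. In either case
\eqref{eq:proj} gives $\bar\beta\perp\bar\gamma$.

Now assume that $R^\alpha$ is the union of non-empty orthogonal subsets
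$S_1,S_2$. Let $R_i$ be the set of roots projecting to $S_i$. Roots
$\beta\in R_1$ and $\gamma\in R_2$ have no third root, so
$(\beta,\gamma)=0$. Then $(\beta,\alpha)(\gamma,\alpha)=0$ by
\eqref{eq:proj}. Therefore one of the sets, say $R_2$, is orthogonal to
$\alpha$. It is then orthogonal to $R_1\cup\{\alpha\}$, and $R$ is reducible.
\end{proof}

In particular, all restrictions of real reflection arrangements come from
Sylvester systems.

\subsection{The three families}

\begin{defin}\label{def:polygon}
Let $f_1,f_2,u$ be an orthogonal basis of $V$ such that $f_1,f_2$ have length
one, and let $\lambda=(u,u)$. Put
\[ q(t)=\cos t\,f_1+\sin t\,f_2+u,\qquad d(s)=-\sin s\,f_1+\cos s\,f_2. \]
For $m\ge3$ let $P_m$ consist of the $m$ \emph{vertices} $q(t)$,
$t\in\frac{2\pi}{m}\ZZ$, and the $m$ \emph{directions} $d(s)$,
$s\in\frac{\pi}{m}\ZZ$. For even $m$ let $P_m^+=P_m\cup\{u\}$. We call these
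systems \emph{polygonal}.
\end{defin}

The associated arrangements are $\Ac(2m,1)$ and $\Ac(2m+1,1)$ in \cite{Gr}.
We have
\begin{gather}
q(s+\theta)-q(s-\theta)=2\sin\theta\;d(s),\label{eq:chord}\\
(q(t),d(s))=\sin(t-s),\qquad (q(t),q(t'))=\lambda+\cos(t-t').\label{eq:inner}
\end{gather}
The directions are $m$ equally spaced lines in the plane
$\langle f_1,f_2\rangle$. Every other plane contains at most four roots.

\begin{lemma}\label{lem:ex}
For $r\ge3$ the sets in Thm.\ \ref{main}(1)--(3) are irreducible Sylvester
systems.
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, the only pairs in $P_m$ without a third root are the
pairs $q(t),d(t)$, and these are orthogonal. In $P_m^+$ the root $u$ is
orthogonal to all directions, and $q(t+\pi)$ is a third root for $u,q(t)$.

In family (2), roots with disjoint supports are orthogonal. Two roots with
intersecting supports have a third root, unless they are $e_i+e_j$ and
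$e_i-e_j$ and neither $e_i$ nor $e_j$ is a root. In that case they are
orthogonal by the condition on the lengths. In family (3), two edges are
either disjoint or two sides of a triangle.

Finally, a plane with at least three roots lies in one part of any orthogonal
decomposition. In each family such planes link a spanning set of roots, which
gives irreducibility.
\end{proof}

The simplices in family (3) are the \emph{orthocentric} ones, and the
additional point is the orthocenter, see \cite{EHM}. An example in every rank
is the root system of type $A_r$ together with the weights of its natural
representation.

\section{Sylvester systems of large rank}\label{sec:large}

This section relies on one result of Section \ref{sec:small}, which is proved
there independently. By Cor.\ \ref{cor:quad} there is a constant $c$ such
that
\begin{equation}\label{eq:quad}
|R|\le c\,r^2
\end{equation}
for all irreducible Sylvester systems $R$ of rank $r\ge4$. We fix an integer
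$k>8$ with
\begin{equation}\label{eq:k}
(k/2-4)^3>6ck^2,
\end{equation}
and an integer $r_0>k+3$ such that
\begin{equation}\label{eq:r0}
c\,r^2(k+1)^3<(r-1)(r-2)(r-3)\qquad\text{for all } r\ge r_0.
\end{equation}
Throughout the section, $R$ is an irreducible Sylvester system of rank
$r\ge r_0$.

\subsection{A root subset of type $A$}

\begin{lemma}\label{lem:A}
There are linearly independent vectors $b_1,\dots,b_k\in V$ and positive
numbers $c_1,\dots,c_k$ such that the following hold for
$F=\{\sum x_ib_i\mid\sum x_i=0\}$.
\begin{enumerate}
\item The roots in $F$ are exactly the $b_i-b_j$ with $i\ne j$.
\item On $F$ we have $(\sum x_ib_i,\sum y_ib_i)=\sum c_ix_iy_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha\in R$. By Lemma \ref{lem:span}(1) there is a basis of $V$
consisting of $\alpha$ and of $r-1$ roots $\beta_i$ not orthogonal to
$\alpha$. The \emph{support} of a vector is the set of those $i$ for which
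its $\beta_i$-coordinate is non-zero. Choose a set $I$ of $k+1$ indices
uniformly at random. A given set of at least three indices lies in $I$ with
probability at most $(k+1)^3/((r-1)(r-2)(r-3))$. By \eqref{eq:quad} and
\eqref{eq:r0} we can thus choose $I$ such that every root in
$U=\langle\alpha,\beta_i\mid i\in I\rangle$ has a support with at most two
elements. We write $I=\{0,\dots,k\}$ and denote by $b_i$ the projection of
$\beta_i$ to $\alpha^\perp$.

Let $i,j\in I$ be different. The root subset in
$\langle\alpha,\beta_i,\beta_j\rangle$ is irreducible by Lemma
\ref{lem:span}(2). By Lemma \ref{lem:res} its projection to $\alpha^\perp$
has at least three roots. Hence there is a root $\gamma$ with support
$\{i,j\}$. Let $l\in I\setminus\{i,j\}$. Then $\gamma$ is orthogonal to every
root with support $\{l\}$, since a third root would have support $\{i,j,l\}$.
The roots with support $\{l\}$ span $\langle\alpha,\beta_l\rangle$, because
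$(\alpha,\beta_l)\ne0$. Therefore
\begin{equation}\label{eq:gamma}
\gamma\in\langle b_i,b_j\rangle,\qquad
\gamma\perp b_l\quad\text{for all } l\in I\setminus\{i,j\}.
\end{equation}

Rescale $b_1,\dots,b_k$ such that all $b_0-b_j$ are roots. Then
\eqref{eq:gamma} gives $(b_0,b_l)=(b_j,b_l)=(b_0,b_j)$ for different
$j,l\ge1$. So all products $(b_i,b_j)$ with $i\ne j$ have the same value
$\kappa$. We claim that $b_i-b_j\in R$ for different $i,j\ge1$. If
$\kappa\ne0$, then the root $\gamma$ above is a multiple of $b_i-b_j$, since
it is orthogonal to $b_0$. If $\kappa=0$, then $b_0-b_i$ and $b_0-b_j$ are
not orthogonal. Their third root has a support with at most two elements, so
it is $b_i-b_j$.

Put $c_i=(b_i,b_i)-\kappa$. Then $c_i+c_j=(b_i-b_j,b_i-b_j)>0$ for $i\ne j$,
so at most one $c_i$ is not positive. After renumbering we may assume that
$c_1,\dots,c_k>0$, and (2) holds. A root in $F$ has at most two non-zero
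coordinates, and their sum is zero. This gives (1).
\end{proof}

We keep this notation. Observe that $R\cap F$ is irreducible.

\begin{lemma}\label{lem:sparse}
For each $\gamma\in R$ there is a set $J\subseteq\{1,\dots,k\}$ with
$|J|\ge k-2$ such that $\gamma\perp b_i-b_j$ for all $i,j\in J$.
\end{lemma}

\begin{proof}
This is clear for $\gamma\in F$, so let $\gamma\notin F$. Write $i\sim j$ if
$\gamma\perp b_i-b_j$. This is an equivalence relation. Assume that all
classes have at most $k-3$ elements. Choose three indices $i_1,i_2,i_3$
outside a class of maximal size. Their classes have at most $k/2$ elements.
Hence there are at least $(k/2-4)^3$ triples $j_1,j_2,j_3$ such that
$j_\nu\not\sim i_\nu$ for all $\nu$ and all six indices are different.

For such a triple, the roots $\delta_\nu=b_{i_\nu}-b_{j_\nu}$ are orthogonal
to each other and not orthogonal to $\gamma$. Taking a third root three times
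in succession, we obtain a root
\[ \gamma+t_1\delta_1+t_2\delta_2+t_3\delta_3,\qquad t_1t_2t_3\ne0. \]
Since $\gamma\notin F$, the line spanned by this root determines the set
$\{j_1,j_2,j_3\}$. So $R\cap(F+\RR\gamma)$ has at least $(k/2-4)^3/6$ roots.
It is an irreducible Sylvester system of rank $k$ by Lemma
\ref{lem:span}(2). This contradicts \eqref{eq:quad} and \eqref{eq:k}.
\end{proof}

\subsection{The roots}

We now introduce coordinates in which Lemma \ref{lem:sparse} takes a simple
form. They extend the classical description of orthocentric simplices by
mutually orthogonal vectors.

Let $h=(\sum_i c_i^{-1})^{-1}$ and $Z=\RR\oplus F^\perp$. Write the elements
of $Z$ as $z=(\sigma(z),z^\perp)$. Let $\eps_1,\dots,\eps_k$ be the standard
basis of $\RR^k$. On the space $\hat V=\RR^k\oplus Z$ consider the form
\[ [w+z,w'+z']=\sum_i c_iw_iw_i'-h\,\sigma(z)\sigma(z')+(z^\perp,z'^\perp). \]
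It is non-degenerate of signature $(r+1,1)$. Let $V'$ be the hyperplane
$\sum_i w_i=\sigma(z)$ in $\hat V$ and define
\[ p:V'\to V,\qquad
p(w+z)=\sum_i\Bigl(w_i-\frac{h\,\sigma(z)}{c_i}\Bigr)b_i+z^\perp. \]
This map is surjective, and by Lemma \ref{lem:A}(2) it carries
$[\cdot,\cdot]$ to $(\cdot,\cdot)$. Its kernel is spanned by
$\nu=\sum_i(h/c_i)\eps_i+(1,0)$. Moreover,
\begin{equation}\label{eq:value}
(p(w+z),b_i-b_j)=c_iw_i-c_jw_j.
\end{equation}

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Each root has a unique preimage $w+z$ with $|\supp w|\le2$. We call it
the \emph{lift} of the root, and $|\supp w|$ its \emph{weight}.
\item The lift of a third root is the corresponding linear combination of the
two lifts.
\item The lifts with $z=0$ are the multiples of the $\eps_i-\eps_j$.
\item Let $z,z'\in Z$ be non-zero with $[z,z]=[z,z']=[z',z']=0$. Then
$\sigma(z)\ne0$ and $z'\in\RR z$.
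\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sparse} and \eqref{eq:value}, for any preimage the numbers
$c_iw_i$ with $i\in J$ are equal. Subtracting a multiple of $\nu$ makes them
zero. All $k>6$ coordinates of $\nu$ in $\RR^k$ are non-zero. Hence two
preimages of the same vector coincide if their supports have at most four and
at most two elements. This proves (1) and (2). Part (3) is Lemma
\ref{lem:A}(1). For (4), note that the form is positive definite on the
kernel of $\sigma$ in $Z$, and that $\sigma(z')z-\sigma(z)z'$ is an isotropic
vector in this kernel.
\end{proof}

From now on we identify the roots with their lifts. By Lemma \ref{lem:lift},
axiom (S) holds in $\hat V$, and no root has weight greater than two.

\begin{propo}\label{prop:D}
Assume that there is a root $w+z_0$ of weight two with $z_0\ne0$. Then $R$
belongs to family (2).
\end{propo}

\begin{proof}
Let $a\eps_i+b\eps_j+z$ be a root with $ab\ne0$ and $z\ne0$, and let
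$l\ne i,j$. This root is not orthogonal to $\eps_i-\eps_l$. Their third root
has weight at most two, so it is $a\eps_l+b\eps_j+z$. Thus the two
coefficients may be moved to any two indices.

Let $w'+z'$ be a root with $w'\ne0$, and move $w$ away from the support of
$w'$. A third root would have weight at least three, so $[z_0,z']=0$. In
particular $[z_0,z_0]=0$. The same argument shows that $[z',z']=0$ if $w'+z'$
has weight two, and then $z'\in\RR z_0$ by Lemma \ref{lem:lift}(4). Now let
$z'$ be a root of weight zero. If $[z_0,z']\ne0$, then there is a root
$w+z_0+tz'$ with $t\ne0$. It has weight two, so $z'\in\RR z_0$, which is
absurd. Hence $[z_0,z']=0$ for all roots $w'+z'$.

Rescale $z_0$ such that $\sigma(z_0)=1$, and put $e_i=p(\eps_i+z_0)$ for
$i=1,\dots,k$. These vectors are non-zero and mutually orthogonal. Let $E$ be
their span. A root $w+z$ equals
$\sum w_i(\eps_i+z_0)+(z-\sigma(z)z_0)$, and the last summand is orthogonal
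to all $\eps_i+z_0$. Returning to $V$, we obtain:
\begin{equation}\label{eq:form}
\begin{gathered}
\text{every root is } \textstyle\sum w_ie_i+y
\text{ with } y\in E^\perp \text{ and } |\supp w|\le2,\\
\text{and } y=0 \text{ if } |\supp w|=2.
\end{gathered}
\end{equation}

Let $\Lambda$ be the set of all $\lambda\ne0$ with $e_i+\lambda e_j\in R$. By
the first paragraph it does not depend on $i\ne j$. It contains $-1$ and at
least one further number. For $\lambda,\mu\in\Lambda$ the roots
$e_1+\lambda e_2$ and $e_2+\mu e_3$ are not orthogonal, and their third root
is $e_1-\lambda\mu e_3$. So the finite set $-\Lambda$ is closed under
multiplication, and $\Lambda=\{1,-1\}$.

Let $\Omega$ be the set of all non-zero $y\in E^\perp$ such that $e_i+y\in R$
for some $i$. By \eqref{eq:form}, the third root for $e_i+y$ and $e_i\pm e_j$
is $\mp e_j+y$. Hence $\Omega=-\Omega$, and $e_i+y\in R$ for all $i$ and all
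$y\in\Omega$. If $y,y'\in\Omega$ are not orthogonal, then $e_1+y$ and
$e_2+y'$ have a third root. By \eqref{eq:form} it is $e_1\pm e_2$, so
$y'=\pm y$. Thus $\Omega=\{\pm e_{k+1},\dots,\pm e_s\}$ for some mutually
orthogonal vectors $e_{k+1},\dots,e_s$.

Let $y_0\in E^\perp$ be a root which is not orthogonal to some $y\in\Omega$.
Then $e_1+y+ty_0$ is a root for some $t\ne0$, so
$y+ty_0\in\Omega\cup\{0\}$. Therefore $y_0$ is a multiple of some $e_a$ or
some $e_a\pm e_b$. The remaining roots in $E^\perp$ are orthogonal to
$e_1,\dots,e_s$, while all other roots lie in the span of these vectors.
Since $R$ is irreducible, there are no remaining roots, and $s=r$.

So all roots are of the form $e_a$ or $e_a\pm e_b$. We know that
$e_a\pm e_b\in R$ if $a\le k$. For different $a,b>k$ it is the third root for
$e_1+e_a$ and $e_1\mp e_b$. If neither $e_a$ nor $e_b$ is a root, then
$e_a+e_b\perp e_a-e_b$ by (S), so $e_a$ and $e_b$ have equal length.
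\end{proof}

\begin{propo}\label{prop:A}
Assume that $z=0$ for all roots $w+z$ of weight two. Then $R$ belongs to
family (3).
\end{propo}

\begin{proof}
Let $\Omega$ be the set of all $z\in Z$ such that $\eps_i+z\in R$ for some
$i$. Then $\sigma(z)=1$ for $z\in\Omega$. By assumption, the third root for
$\eps_i+z$ and $\eps_i-\eps_j$ is $\eps_j+z$. Hence $\eps_i+z\in R$ for all
$i$ and all $z\in\Omega$.

Let $z,z'\in\Omega$ be different. They are linearly independent, since
$\sigma(z)=\sigma(z')=1$. So $\eps_1+z$ and $\eps_2+z'$ have no third root,
and $[z,z']=0$. By Lemma \ref{lem:lift}(4), at most one element of $\Omega$
is isotropic. It follows that $\Omega$ is linearly independent. The roots
$\eps_1+z$ and $\eps_1+z'$ have the product $c_1\ne0$, so they have a third
root. If it had weight one, then $\Omega$ would contain a third element of
$\langle z,z'\rangle$. Hence it has weight zero, that is, $z-z'\in R$.

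Conversely, let $y$ be a root of weight zero which is not orthogonal to some
$z\in\Omega$. Then $z+ty\in\Omega$ for some $t\ne0$, so $y$ is a multiple of
a difference of two elements of $\Omega$. The remaining roots of weight zero
are orthogonal to all other roots, and by irreducibility there are none.

Thus $R$ is the set of differences of the elements of
$B=\{\eps_1,\dots,\eps_k\}\cup-\Omega$. The set $B$ is orthogonal and
linearly independent, so $|B|\le r+2$. Fix $v_0\in B$. The points $p(v-v_0)$,
$v\in B$, span $V$ affinely. Their differences are the roots, and disjoint
differences are orthogonal. If $|B|=r+1$, then the points are the vertices of
a simplex.

Otherwise $B$ is an orthogonal basis of $\hat V$, so exactly one $[v,v]$ is
negative and the others are positive. The vector $\nu$ is orthogonal to $V'$.
Hence $[\nu,v]$ has the same value for all $v\in B$, and this value is not
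zero. So $\nu$ is a non-zero multiple of $\sum_{v\in B}v/[v,v]$. Since
$\nu\in V'$ and $p(\nu)=0$, the numbers $1/[v,v]$ are the coefficients of an
affine dependence among the points. Therefore one point lies in the interior
of the simplex spanned by the others.
\end{proof}

The two propositions together give the result of this section.

\begin{theor}\label{th:large}
Every irreducible Sylvester system of rank $r\ge r_0$ belongs to family (2)
or (3) of Thm.\ \ref{main}.
\end{theor}

\section{Sylvester systems of bounded rank}\label{sec:small}

\subsection{Rank three}

Here we regard $R$ as a set of $n$ points in the real projective plane. Let
$t_m$ be the number of projective lines containing exactly $m$ of them. A
line with exactly two points is called \emph{ordinary}. Axiom (S) says that
the two points on an ordinary line are orthogonal. Melchior's inequality
\cite{Mel} holds for every finite non-collinear set and reads
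\begin{equation}\label{eq:mel}
t_2\ge3+\sum_{m\ge4}(m-3)\,t_m.
\end{equation}

\begin{propo}\label{prop:t2}
A Sylvester system of rank three with $n$ roots has at most $3n-3$ ordinary
lines.
\end{propo}

\begin{proof}
Let $\alpha\in R$. The second point of an ordinary line through $\alpha$ lies
on the polar line $\alpha^\perp$. Hence at most $|R\cap\alpha^\perp|$
ordinary lines pass through $\alpha$. Different points have different polar
lines. Summing over $\alpha$ and using \eqref{eq:mel}, we get
\[ 2t_2\le\sum_{\alpha\in R}|R\cap\alpha^\perp|
\le3n+\sum_{m\ge4}(m-3)\,t_m\le3n+t_2-3.\qedhere \]
\end{proof}

We need the following case of \cite[Thm.\ 1.5]{GT}.

\begin{theor}[Green and Tao]\label{th:GT}
There is a constant $C$ with the following property. Let $n$ be sufficiently
large, and let a set of $n$ points in the real projective plane have at most
$3n$ ordinary lines. Then it differs by at most $C$ added or deleted points
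from one of the following sets:
\begin{enumerate}
\item[(a)] a collinear set,
\item[(b)] a coset $H\oplus g$, $3g\in H$, of a finite subgroup $H$ of the
group of non-singular real points of an irreducible cubic curve,
\item[(c)] the image of some $P_m$ under a projective transformation.
\end{enumerate}
\end{theor}

In (b), the neutral element is a real point of inflection, and three points
have sum zero if and only if they are cut out by a line.

\begin{theor}\label{th:three}
There is a constant $n_0\ge10$ such that every irreducible Sylvester system
of rank three with more than $n_0$ roots is polygonal.
\end{theor}

\begin{proof}
Let $n=|R|$ be large. By Prop.\ \ref{prop:t2} we may apply Thm.\
\ref{th:GT}. In this proof, ``almost all'' means all but a number bounded in
terms of $C$.

(a) Almost all roots lie on a line $L$. By Lemma \ref{lem:span}(1) there is a
root $\beta\notin L$ which is not the pole of $L$. At most one point of $L$
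is orthogonal to $\beta$. Each of the other roots on $L$ has a third root
with $\beta$. These third roots are pairwise different and do not lie on $L$.
This is a contradiction.

(b) Let $Q$ be the coset and let the curve $\Gamma$ be given by the cubic
form $G$ on $V$. For $x\in Q$, the tangent $T_x$ meets $\Gamma$ only in $x$
and in $x'=\ominus2x$, and $x'\in Q$. The map $x\mapsto x'$ has at most nine
fixed points, and its fibers have at most four elements. Moreover, any point
of the plane lies on at most six tangents $T_x$. Hence for almost all
$x\in Q$ the line $T_x$ is ordinary, with the two roots $x$ and $x'$. For
these $x$ we have $x'\perp x$.

Consider the cubic map $\psi(x)=\nabla G(x)\times x$. At a non-singular real
point $x$ of $\Gamma$, the two factors are non-zero and orthogonal. So
$\psi(x)$ is the unique point of $T_x\cap x^\perp$. Thus the form
$G\circ\psi$ of degree nine vanishes at almost all points of $Q$. By
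B\'ezout's theorem it vanishes on $\Gamma$. Now let $O$ be the neutral
element. Its tangent meets $\Gamma$ only in $O$, so $\psi(O)=O$. But
$\psi(O)\perp O$, which is impossible for a positive definite form.

(c) There is a basis $f_1,f_2,u$ of $V$ such that $R$ differs by at most $C$
points from the set $X$ of vertices and directions given by the formulas of
Def.\ \ref{def:polygon}. We do not yet know that the basis is orthogonal. Put
$Y=R\setminus X$.

The line through $q(t)$ and $d(t)$ is tangent to the conic through the
vertices, and each point of $Y$ lies on at most two tangents. Hence
$(q(t),d(t))=0$ for almost all vertices. As a function of $t$, this product
equals
\[ \tfrac12\bigl((f_2,f_2)-(f_1,f_1)\bigr)\sin2t+(f_1,f_2)\cos2t
+(f_2,u)\cos t-(f_1,u)\sin t. \]
So it vanishes identically. After a common rescaling the basis is as in Def.\
\ref{def:polygon}. Thus $X=P_m$, and \eqref{eq:inner} is available.

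We show that $X\subseteq R$. Assume that a vertex $q(t_0)$ is missing. For
almost all other vertices $q(t)$, the line through $q(t_0)$ and $q(t)$ is
then ordinary, with the roots $q(t)$ and $d(\frac{t+t_0}2)$. Their product is
$\sin\frac{t-t_0}2\ne0$, a contradiction. Assume next that a direction $d(s)$
is missing. There are at least $m/2-1$ chords joining vertices $q(s+\theta)$
and $q(s-\theta)$ with $0<\theta<\pi$, and almost all of them are ordinary.
But $\lambda+\cos2\theta=0$ holds for at most two of them.

It remains to determine $Y$. Let $y\in Y$, and assume first that
$y\in\langle f_1,f_2\rangle$. By \eqref{eq:chord} a line through $y$ contains
at most one vertex. So the line joining $y$ to a vertex is ordinary for
almost all vertices. This is impossible, because $y$ is orthogonal to at most
two vertices. Now assume that $y\notin\langle f_1,f_2\rangle$ and that $y$ is
not proportional to $u$. Then $y$ is orthogonal to at most one direction.
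Hence almost all of the $m$ lines joining $y$ to a direction contain a
vertex. Apart from at most two tangents, such a line contains two vertices by
\eqref{eq:chord}. The lines meet only in $y$, and there are only $m$
vertices. This is again a contradiction.

Thus $Y\subseteq\{u\}$. If $u\in R$, then $u$ and $q(0)$ have a third root.
It is $q(\pi)$ or $d(\pi/2)$, and in both cases $m$ is even. Hence $R=P_m$ or
$R=P_m^+$.
\end{proof}

\subsection{Rank at least four}

\begin{propo}\label{prop:plane}
In an irreducible Sylvester system $R$ of rank $r\ge4$, every plane contains
at most $n_0$ roots.
\end{propo}

\begin{proof}
Assume that a plane $E$ contains $m>n_0$ roots. Projecting along a root
outside $E$ does not decrease this number. By Lemma \ref{lem:res} we may thus
assume that $r=4$. By Lemma \ref{lem:span} there is a three-dimensional
subspace $U\supset E$ such that $R\cap U$ is irreducible of rank three. By
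Thm.\ \ref{th:three} it is polygonal. Since $m>4$, the roots in $E$ are its
directions.

Let $\alpha$ be one of its vertices. Each plane spanned by $\alpha$ and
another root in $U$ contains a direction. Hence the roots of $R^\alpha$ in
the plane $\bar E=U\cap\alpha^\perp$ are exactly the $m$ projections of the
roots in $E$. The system $R^\alpha$ is irreducible of rank three with more
than $n_0$ roots. So it is polygonal as well, and its directions are the
roots in $\bar E$.

Therefore the orthogonal projection $\pi:E\to\bar E$ maps $m$ equally spaced
lines to $m$ equally spaced lines. It preserves or reverses their cyclic
order. Composed with a suitable isometry $\bar E\to E$ it fixes $m\ge3$
lines, and so $\pi$ is a similarity. On the other hand, $\pi$ fixes the line
$E\cap\alpha^\perp$ pointwise and shortens all other vectors of $E$, because
$\alpha$ is not orthogonal to $E$. This is a contradiction.
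\end{proof}

The induction in the next proof is the one used for
\cite[Thm.\ 5.10]{MS}.

\begin{corol}\label{cor:bound}
An irreducible Sylvester system of rank $r\ge4$ has at most
$(4n_0+3)\,n_0^{r-3}$ roots.
\end{corol}

\begin{proof}
Let $\alpha\in R$. Prop.\ \ref{prop:plane} gives $|R|\le n_0|R^\alpha|$. By
induction it suffices to show that $|R^\alpha|\le4n_0+3$ if $r=4$.

Every root subset of rank three has at most $2n_0+1$ roots. Indeed, if it is
reducible, then all but one of its roots lie in a plane. If it is irreducible
with more than $n_0$ roots, then it is polygonal with at most $n_0$
directions. Consequently every plane contains at most $2n_0+1$ roots of
$R^\alpha$. By Thm.\ \ref{th:three}, either $|R^\alpha|\le n_0$, or
$R^\alpha$ is polygonal with at most $2n_0+1$ directions.
\end{proof}

The exponential bound can be improved by means of
\cite[Thm.\ 1.1]{GKW}, which we use in the following form.

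\begin{theor}[Geelen, Kung, and Whittle]\label{th:GKW}
Let $\mathcal M$ be a minor-closed class of matroids. Assume that
$\mathcal M$ does not contain all simple matroids of rank two, and that there
is no finite field such that $\mathcal M$ contains all matroids representable
over it. Then there is a constant $c$ such that each simple matroid of rank
$r$ in $\mathcal M$ has at most $cr^2$ elements.
\end{theor}

\begin{corol}\label{cor:quad}
There is a constant $c$ such that every irreducible Sylvester system of rank
$r\ge4$ has at most $cr^2$ roots.
\end{corol}

\begin{proof}
Let $\ell=(4n_0+3)n_0$. Let $\mathcal M$ be the class of matroids which are
representable over $\RR$ and have no simple minor of rank two with more than
$\ell$ elements. A projective plane over a finite field has no ordinary line,
so it is not in $\mathcal M$ by \eqref{eq:mel}. Thus Thm.\ \ref{th:GKW}
applies to $\mathcal M$.

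Let $R$ be irreducible of rank $r\ge4$. The matroid of $R^\alpha$ is the
simplification of the contraction of $\alpha$. A simple minor of rank two of
the matroid of $R$ is contained in a contraction of rank two, and the latter
is reached through a contraction of rank four. By Lemma \ref{lem:res} and
Cor.\ \ref{cor:bound} the minor has at most $\ell$ elements. Hence the
matroid of $R$ is in $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
Let $N=(4n_0+3)\,n_0^{r_0}$, and let $R$ be irreducible of rank $r\ge3$ with
more than $N$ roots. By Cor.\ \ref{cor:bound} we have $r=3$ or $r\ge r_0$.
Now apply Thm.\ \ref{th:three} and Thm.\ \ref{th:large}. The converse is
Lemma \ref{lem:ex}.
\end{proof}

\section{Simplicial arrangements and inscribed zonotopes}\label{sec:appl}

Let $\Ac$ be a central essential arrangement in $V$. Its normal lines form a
Sylvester system if and only if two hyperplanes are perpendicular whenever
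their intersection lies in no third one. In this case we say that $\Ac$
\emph{satisfies} (S). If $\Ac$ is irreducible, then so is the system.

We call $\Ac$ \emph{classical} if it is linearly isomorphic to the
arrangement of type $A_r$, or to an arrangement consisting of all hyperplanes
$x_i=\pm x_j$ and some of the hyperplanes $x_i=0$. These are the arrangements
of the infinite series of rank at least three in \cite[Thm.\ 1.1]{CH}.

\begin{corol}\label{cor:simp}
Let $\Ac$ be an irreducible simplicial arrangement of rank $r\ge3$ with more
than $N$ hyperplanes which satisfies (S) for some inner product. Then $\Ac$
is classical, or $r=3$ and $\Ac$ is polygonal.
\end{corol}

\begin{proof}
By Thm.\ \ref{main} we only have to show that a simplex with an interior
point does not give a simplicial arrangement. The $r+2$ points have a unique
affine dependence up to scalars. We normalize it so that the coefficient of
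the interior point is negative; all others are then positive. Choose a linear
form which separates the points and takes at exactly two vertices a smaller
value than at the interior point. Order the points as $q_1,\dots,q_{r+2}$
according to its values, so that $q_3$ is the interior point.

The chamber of this form is defined by the $r+1$ roots
$\delta_j=q_{j+1}-q_j$. They satisfy a unique linear relation, and its
coefficients are the partial sums of the affine dependence. The first two of
these are positive, and the other $r-1\ge2$ are negative. So no $\delta_j$ is
a non-negative combination of the others, and the chamber has $r+1$ walls.
\end{proof}

\begin{remar}
The proof of Prop.\ \ref{prop:t2} only needs a non-degenerate symmetric
bilinear form. For simplicial arrangements of rank three one can therefore
allow indefinite forms as well, by using the main theorem of \cite{PT} in
place of Thm.\ \ref{th:three}.
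\end{remar}

\begin{corol}\label{cor:acute}
Up to finitely many combinatorial types, an irreducible arrangement of rank
at least three in which no chamber has an obtuse dihedral angle is classical
or polygonal.
\end{corol}

\begin{proof}
If a subspace of codimension two lies in exactly two hyperplanes, then the
adjacent chambers have the angles $\theta$ and $\pi-\theta$ there. Hence (S)
holds. The inner normals of the walls of a chamber have pairwise non-positive
products and lie in an open half-space. So they are linearly independent
\cite[Ch.\ V, \S3.5]{Bou}, and the arrangement is simplicial. Now use Cor.\
\ref{cor:simp}.
\end{proof}

An arrangement is \emph{strongly inscribable} if its chambers form the normal
fan of a zonotope with all vertices on a sphere. Manecke and Sanyal
conjecture that the irreducible ones of rank at least three are restrictions
of reflection arrangements. They deduce finiteness in each rank from
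Gr\"unbaum's conjecture \cite[Thm.\ 5.10]{MS}. This assumption can now be
removed, and the finiteness holds for all ranks together.

\begin{corol}\label{cor:insc}
Up to finitely many combinatorial types, an irreducible strongly inscribable
arrangement of rank at least three is classical. In particular, it is
linearly isomorphic to a restriction of a reflection arrangement.
\end{corol}

\begin{proof}
A subspace of codimension two lying in exactly two hyperplanes corresponds to
a face of the zonotope which is a parallelogram. An inscribed parallelogram
is a rectangle, so (S) holds. Strongly inscribable arrangements are
simplicial by \cite{MS}, and only finitely many polygonal types are strongly
inscribable by \cite[Prop.\ 6.2]{MS}. The claim follows from Cor.\
\ref{cor:simp}, since the classical arrangements are of type $A$ or are
restrictions of arrangements of type $D$.
\end{proof}

\end{document}
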